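# A sharp threshold and a counting law for soliton-like rogue waves generated by nonlinear damped breathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schober and Islas found numerically that spatially periodic breathers (SPBs) with two unstable modes develop one or two tiny bands of Floquet spectrum under the nonlinear damped higher order nonlinear Schrödinger (NLD-HONLS) equation, and that these bands accompany rogue waves. In this paper the breakup is proved and quantified for the full equation when the period $L$, and hence the number of unstable modes, is large. Let $a$ be the background amplitude and $\epsilon$ the size of the higher order terms. On the time intervals considered, no SPB develops a band shorter than a fixed negative power of $L$ if $\epsilon\le e^{-aL}$. This threshold is sharp for the coalesced SPB with all modes active. In an explicit range of small $\epsilon$, and during all but a vanishing fraction of the rogue wave event, the number of bands shorter than $\epsilon^p$ is
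$$\frac1\pi\Big(\frac{a^2L^2}{1+2p}-\log^2\epsilon\Big)_+^{1/2}+o(L).$$
The bands accumulate on an explicit cubic curve, and their density and lengths are determined.

## 1 Introduction

Spatially periodic breathers of the focusing nonlinear Schrödinger (NLS) equation are standard models of rogue waves. A Stokes wave of amplitude $a$ and period $L$ has $N\approx aL/\pi$ unstable modes (UMs), and an SPB excites some of them. The tallest SPB is the coalesced one, in which all $N$ modes focus at the same point and time.

Higher order effects and damping of the mean flow are described by the NLD-HONLS equation
$$iu_t+u_{xx}+2|u|^2u+i\epsilon\Big(\tfrac12u_{xxx}-8|u|^2u_x-2iu(1+i\beta)\big[\mathcal H(|u|^2)\big]_x\Big)=0. \tag{1}$$
Here $\epsilon,\beta>0$, $u$ is $L$-periodic, and $\mathcal H$ is the Hilbert transform, so that $\Lambda=\partial_x\mathcal H$ multiplies $e^{i\mu x}$ by $|\mu|$.

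Schober and Islas [1] solved (1) numerically, using as initial data an SPB evaluated at a time $T_0$. For $N=2$ they saw one or two very short bands detach from the Floquet spectrum, and called such states soliton-like. For early $T_0$, every rogue wave they observed occurred in such a state. Later work compared damping mechanisms numerically [2] and through a five-mode truncation [3].

The available analysis mostly concerns small gaps. Perturbation expansions describe the splitting of double points for a fixed number of UMs [4–6], and a series for a Dysthe analogue of the Akhmediev breather is given in [7]. The fission of rational rogue waves has been studied numerically [8], and exponentially thin bands appear in the WKB analysis of semiclassical potentials [9]. To my knowledge, it has not been proved that (1) creates soliton-like bands, and no law for their number or size is known.

We consider three questions. i) How large must $\epsilon$ be for soliton-like bands to form? ii) How many form, where are they, and how short are they? iii) Are they present when the rogue wave occurs?

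Theorem 4 in Section 3 answers these questions as $L\to\infty$. Write $\epsilon=e^{-sL}$. The threshold is $s=a$. For $s<a$, the bands produced by the coalesced SPB accumulate on the loop
$$\Gamma_s=\big\{\lambda:\ \operatorname{Im}\big(\lambda-\sqrt{\lambda^2+a^2}\big)=s\big\},$$
which passes through $is$ and reaches the height $(a^2+s^2)/2s$. About $N\sqrt{1-s^2/a^2}$ modes become soliton-like, which is nearly all of them when $s$ is small. For $T_0$ in a fixed interval, such as the interval $[-5,0]$ of [1], the theorem covers every $\epsilon\le\exp(-CL^{2/3})$. The waveform meanwhile stays within $\epsilon^{1/3}$ of the undamped SPB.

Several ingredients are borrowed. The sensitivity of the Zakharov–Shabat (Z-S) spectrum was observed by Bronski [10], and the migration of eigenvalues to level curves is familiar for non-normal matrices [11]. We use Melnikov integrals built from the discriminant [12] and a version of the squared eigenfunction expansion [13]; see [14] for the care this expansion needs at breathers. The limiting crest is the rogue wave of infinite order [15, 16], which is also a known limit of extremal multisolitons [17].

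The theorem is asymptotic and concerns the first rogue wave. It does not cover later recurrences, or the particular values $N=2$, $\epsilon=0.05$ of [1], for which $e^{-aL}\approx1.4\times10^{-4}$.

Section 2 constructs the damped solution and computes its discriminant. Section 3 states and proves the theorem. Two lemmas are proved in the Appendix.

## 2 Analytical framework

The parameters $a,\beta>0$ are fixed and $L$ is large. Positive constants $c,C$ depend only on fixed parameters and may change from line to line.

### 2.1 The Floquet spectrum on a long domain

Removing the factor $e^{2ia^2t}$ from $u$ does not affect the spectrum, and turns (1) into
$$u_t=i\big(u_{xx}+2(|u|^2-a^2)u\big)-\tfrac\epsilon2\big(u_{xxx}+6|u|^2u_x\big)+\epsilon\mathcal F(u), \tag{2}$$
$$\mathcal F(u)=11|u|^2u_x+2(i-\beta)\,u\,\Lambda|u|^2 .$$
Without $\mathcal F$, this is the integrable Hirota equation.

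Let $\sigma_1,\sigma_3$ be the usual Pauli matrices. The Z-S system is
$$\Phi_x=Y_1\Phi,\qquad Y_1=-i\lambda\sigma_3+Q[u],\qquad Q[u]=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}.$$
We write $J=Q[1]$. The normalized monodromy matrix, the discriminant and the spectrum are
$$M(x)=e^{i\lambda L}\Phi(x+L)\Phi(x)^{-1},\qquad \Delta=e^{-i\lambda L}\operatorname{tr}M,\qquad \sigma(u)=\Delta^{-1}([-2,2]).$$
The function $\Delta$ is entire, is real on $\mathbb R$, and is conserved by the Hirota flow. For $\operatorname{Im}\lambda\ge0$ the Hermitian part of $Y_1+i\lambda I$ is nonpositive. Hence, using Duhamel's formula for the second bound,
$$\|M\|\le1,\qquad \|M_u-M_{\tilde u}\|\le\|u-\tilde u\|_{L^1(0,L)}. \tag{3}$$

For $u=a$ we have $\Delta=2\cos kL$, where $k=\sqrt{\lambda^2+a^2}\sim\lambda$ is cut along $[-ia,ia]$. The variable
$$z=\lambda-k=r+iy$$
maps the slit upper half plane onto the half disc $|z|<a$, $y>0$. In terms of it,
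$$\lambda=\frac12\Big(z-\frac{a^2}z\Big),\qquad \operatorname{Im}\lambda=\frac y2\Big(\frac{a^2}{|z|^2}+1\Big),\qquad \operatorname{Im}k=\frac y2\Big(\frac{a^2}{|z|^2}-1\Big). \tag{4}$$

### 2.2 Spatially periodic breathers with many modes

The complex double points of the Stokes wave in the upper half plane are $i\eta_j$, where $\eta_j=\sqrt{a^2-(j\pi/L)^2}$ and $1\le j\le N=\lceil aL/\pi\rceil-1$. We recall the Bäcklund construction [18], with an additional time $\tau$. Put
$$Y_1^0=-i\lambda\sigma_3+aJ,\qquad Y_2^0=2\lambda Y_1^0,\qquad Y_3^0=(2\lambda^2-a^2)Y_1^0,$$
and $\Phi_0=\exp(xY_1^0+tY_2^0+\tau Y_3^0)$.

Choose a set of active modes and a nonzero vector $\mathbf c_j$ for each. The Darboux matrix $D$ is the ordered product of the factors
$$I-\frac{2i\eta_j}{\lambda+i\eta_j}P_j .$$
Here $P_j$ is the orthogonal projector onto the image of $\Phi_0\mathbf c_j$ under the preceding factors, all evaluated at $\lambda=i\eta_j$. Writing $D=I+D^{(1)}/\lambda+\cdots$, the new potential is
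$$Q[U]=aJ+i[\sigma_3,D^{(1)}],\qquad U=a+4\sum_j\eta_j(P_j)_{12}. \tag{5}$$

We use the following standard facts. Both $U$ and $D$ are $L$-periodic. The function $U$ solves (2) with $\epsilon=0$, as well as $U_\tau=-\frac12(U_{xxx}+6|U|^2U_x)$. With $(\partial_1,\partial_2,\partial_3)=(\partial_x,\partial_t,\partial_\tau)$, its Lax matrices $Y_m$ are polynomials in $\lambda$ satisfying
$$\partial_mD=Y_mD-DY_m^0 . \tag{6}$$
Finally, $U$ has the discriminant, mass and energy of the Stokes wave:
$$\Delta=2\cos kL,\qquad \int_0^L|U|^2=a^2L,\qquad \int_0^L\big(|U_x|^2-|U|^4\big)=-a^4L. \tag{7}$$

An SPB is a function $U(x,t)=U(x,t,0)$ of this form. By (5),
$$|U|\le A:=a+2\sum_{j=1}^N\eta_j=\tfrac12a^2L+O(1).$$
The **coalesced SPB** has all modes active and $\mathbf c_j=(1,1)^T$. It is real and even at $t=0$. At the origin every $P_j$ equals $P=\frac12(I+\sigma_1)$, so that $U(0,0)=A$ and
$$D|_{x=t=\tau=0}=I-P+B(\lambda)P,\qquad B(\lambda)=\prod_{j=1}^N\frac{\lambda-i\eta_j}{\lambda+i\eta_j}. \tag{8}$$

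**Lemma 1.** *For every SPB, $U$, $\bar U$ and $D$ continue analytically to $|\operatorname{Im}x|\le c/L$, $|\operatorname{Im}t|\le c/L^2$, $|\operatorname{Im}\tau|\le c/L^3$. There $U$ and $\bar U$ are $O(L)$, and $\|D^{\pm1}\|\le Ce^{CL/|\lambda|}$ for $|\lambda|\ge2a$.*

*Proof.* For real variables, each factor of $D$ and its inverse has norm at most $(|\lambda|+a)/(|\lambda|-a)$. This gives the bound on $D^{\pm1}$ there.

By (6), $Y_m$ is the polynomial part of $DY_m^0D^{-1}$. Thus $\partial_mD=-(DY_m^0D^{-1})_-D$, where the subscript denotes the part vanishing at infinity. Regard these as ordinary differential equations in the Banach algebra of bounded analytic matrix functions on $|\lambda|>L$. Within a fixed distance of the values of $D$ at real points, the right sides are holomorphic in $D$ and of size $O(L^m)$. Cauchy's existence theorem gives the continuation, with $D^{\pm1}=O(1)$ for $|\lambda|>L$. In particular $D^{(1)}=O(L)$.

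For $2a\le|\lambda|\le2L$, integrate the linear equations (6), whose coefficients are $O(L^m)$, over imaginary increments of size at most $c/L^m$. ∎

### 2.3 Perturbation analysis: the damped solution and its discriminant

We keep the clock of the breather, so $u$ solves (2) with $u(x,T_0)=U(x,T_0)$. From now on we assume
$$-T\le T_0\le t\le T,\qquad L^{-2}\le T\le L,\qquad \log\frac1\epsilon\ge\log^4L+C_0(L^2T)^{1/3}, \tag{9}$$
where $C_0$ is a sufficiently large constant. We put $s=L^{-1}\log(1/\epsilon)$, and note that $L^{-1}\log L=o(s)$.

The Hirota solution with the same data is $V(x,t)=U(x,t,\epsilon(t-T_0))$. By Lemma 1, $\|V-U\|_{C^1}\le L^C\epsilon$.

Let $\mu_n=2\pi n/L$ and $\|w\|_\nu=\sum_n|\hat w_n|e^{\nu|\mu_n|}$. These are algebra norms. Let $2\nu_0$ be the half width of the $x$-strip in Lemma 1, so that $\|V\|_{\nu_0}+\|V_x\|_{\nu_0}\le L^C$.

**Lemma 2.** *The propagator $\mathcal S$ of the Hirota equation linearized at $V$ satisfies*
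$$\|\mathcal S(t,t')w\|_\nu\le K\|w\|_\nu,\qquad K=L^Ce^{C(L^2T)^{1/3}},$$
*for $0\le\nu\le\nu_0$ and $|t-t'|\le2T$. The constant $C$ does not depend on $C_0$.*

The proof is in Section 4.1. An energy estimate based on $|V|\le A$ would give only $e^{CL^2T}$, which for fixed $T$ is too weak to reach the threshold.

**Proposition 3.** *For every SPB, the solution $u$ exists on $[T_0,T]$, is analytic in $x$, and satisfies $\|u(t)-U(t)\|_{C^1}\le\epsilon^{1/3}$.*

*Proof.* We use a weighted Cauchy–Kovalevskaya norm, as in [19]. With $u=V+w$, equation (2) becomes
$$w(t)=\int_{T_0}^t\mathcal S(t,t')\mathcal R(w(t'))\,dt'. \tag{10}$$
The remainder $\mathcal R$ contains the terms of $2i|V+w|^2(V+w)$ that are at least quadratic in $w$. Its other terms are $\epsilon$ times cubic expressions in $V$ and $w$ containing a single $\partial_x$ or $\Lambda$. For $\nu\ge0$ and $T_0\le t\le T$, put
$$d(\nu,t)=1-\frac\nu{\nu_0}-\frac{t-T_0}{4T},\qquad \|w\|_*=\sup_{d>0}\big(\|w\|_\nu+\nu_0d^{1/2}\|w_x\|_\nu\big).$$
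Since $\|\Lambda f\|_\nu=\|f_x\|_\nu$, on the ball $\|w\|_*\le\epsilon^{1/2}$ we have
$$\|\mathcal R(0)\|_\nu\le L^C\epsilon,\qquad \|\mathcal R(w)-\mathcal R(\tilde w)\|_\nu\le L^C\epsilon^{1/2}d^{-1/2}\|w-\tilde w\|_*.$$

Suppose $\|f\|_\nu\le d^{-1/2}$ wherever $d>0$. Increasing $\nu$ by $\nu_0d/2$ and using Lemma 2 gives $\nu_0\|\partial_x\mathcal S(t,t')f(t')\|_\nu\le CKd(\nu,t')^{-3/2}$. Also
$$\int_{T_0}^td^{-1/2}dt'\le8T,\qquad \int_{T_0}^td^{-3/2}dt'\le8T\,d(\nu,t)^{-1/2}.$$
Hence $\|\int\mathcal Sf\,dt'\|_*\le CKT$.

By (9), $KL^C\epsilon^{1/2}\to0$. So (10) defines a contraction of the ball, and the estimate follows by taking $\nu=0$. The same argument on short intervals gives uniqueness in the analytic class. ∎

The variation of the discriminant is $\delta\Delta=e^{-i\lambda L}\int_0^L\operatorname{tr}(MQ[\delta u])\,dx$, and the Hirota part of (2) contributes nothing to it. We obtain the exact formula
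$$\Delta(\lambda,t)=2\cos kL+\epsilon e^{-i\lambda L}b(\lambda),\qquad b(\lambda)=\int_{T_0}^t\mathcal G(\lambda;u(t'))\,dt', \tag{11}$$
where
$$\mathcal G(\lambda;u)=\int_0^L\operatorname{tr}\big(M(x)\,Q[\mathcal F(u)]\big)\,dx .$$
Define the Melnikov function
$$\mathcal M(t)=\int_0^t\mathcal G(ia;U(t'))\,dt',$$
which does not depend on $\epsilon$. By (3), Proposition 3 and the identity $\|\Lambda f\|_{L^2}=\|f_x\|_{L^2}$,
$$|b(\lambda)|\le L^C\quad(\operatorname{Im}\lambda\ge0),\qquad b(ia)=\mathcal M(t)-\mathcal M(T_0)+o(1). \tag{12}$$

## 3 Emergence of soliton-like rogue waves

*Soliton-like criterion.* An isolated band is a connected component of $\sigma(u)$ contained in the open upper half plane. Its length is its diameter. A fixed cutoff on the length, as used in [1], is unsuitable for large $L$, because neighboring double points of the Stokes wave are already as close as $O(L^{-2})$. We therefore use a more demanding count. For $p>0$, let $\mathcal N_p(t)$ be the number of isolated bands of length at most $\epsilon^p$. By (9), these are shorter than every negative power of $L$.

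*Rogue wave criterion.* As in [1], a rogue wave is present when the strength $S(t)=\max_x|u|/H_s$ exceeds $2.2$, where $H_s$ is four standard deviations of the amplitude. For fixed $\Theta>0$, the rogue wave event of the coalesced SPB is the time interval $I_\Theta=[-\Theta L^{-2},\Theta L^{-2}]$.

**Theorem 4.** *Fix $a,\beta,p,\Theta>0$. The following statements hold as $L\to\infty$, uniformly under* (9).

**(a)** *For any SPB, if $\epsilon\le e^{-aL}$, then every isolated band has length at least $L^{-C}$.*

**(b)** *For the coalesced SPB, suppose that*
$$|\mathcal M(t)-\mathcal M(T_0)|\ge1. \tag{13}$$
*Then*
$$\mathcal N_p(t)=\frac L\pi\Big(\frac{a^2}{1+2p}-s^2\Big)_+^{1/2}+o(L). \tag{14}$$
*All but $o(L)$ of these bands are analytic arcs with simple endpoints and no critical points. They are located at $z=r+is(1+o(1))$ and have length*
$$\epsilon^{(1+o(1))p_s(r)},\qquad p_s(r)=\frac12\Big(\frac{a^2}{r^2+s^2}-1\Big). \tag{15}$$
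*Their positions $r$ have asymptotic density $L/2\pi$ on the interval where $p_s(r)\ge p$.*

**(c)** *For the coalesced SPB, $S(t)\ge cL$ when $t\in I_\Theta$, and*
$$\sup_{m\in\mathbb C}\ \big|\{t\in I_\Theta:\ |\mathcal M(t)-m|<1\}\big|=o(|I_\Theta|). \tag{16}$$
*In particular, for every $T_0$, the conclusions of* (b) *hold at all times $t\in I_\Theta\cap[T_0,T]$ outside a set of measure $o(|I_\Theta|)$.*

Exceptional times cannot be avoided altogether, since at $t=T_0$ the spectrum is that of the Stokes wave.

### 3.1 NLD-HONLS SPBs below the threshold

We first derive restrictions that hold for every SPB and every $s$.

A bounded isolated band is mapped by $\Delta$ onto $[-2,2]$. Indeed, its image is compact, and it is relatively open by the local normal form of an analytic map. The band therefore contains a zero $\lambda_*$ of $\Delta$. Put $\eta=\operatorname{Im}\lambda_*$.

By (11), (12) and reflection in the real axis,
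$$|\Delta-2\cos kL|\le L^Ce^{L(|\operatorname{Im}\lambda|-s)}\qquad(\lambda\in\mathbb C).$$
At $\lambda_*$ this gives $\operatorname{Im}k\le(\eta-s)_++CL^{-1}\log L$. On the disc $|\lambda-\lambda_*|\le L^{-2}$ the function $|\operatorname{Im}k|$ varies by $O(1/L)$, so $|\Delta|\le L^Ce^{L(\eta-s)_+}$ there. Since $\Delta$ takes both values $\pm2$ on the band, Cauchy's estimate yields
$$\text{length}\ \ge L^{-C}e^{-L(\eta-s)_+}. \tag{17}$$
If $\eta>s$, the bound on $\operatorname{Im}k$ and (4) also show that $y=\operatorname{Im}z(\lambda_*)$ satisfies
$$s-CL^{-1}\log L\le y\le a,\qquad \eta\le\tfrac12\big(y+a^2/y\big). \tag{18}$$

When $s\ge a$, (18) gives $(\eta-s)_+\le CL^{-1}\log L$. Together with (17), this proves part (a).

For general $s$, (17) shows that a zero in a band counted by $\mathcal N_p$ satisfies
$$\eta\ge(1+p-o(1))s. \tag{19}$$
Combined with (18), this forces $(1+2p-o(1))s^2\le a^2$. Fix $s_1$ with $a/\sqrt{1+2p}<s_1<a$. Then $\mathcal N_p=0$ for $s\ge s_1$, which proves (14) in that range.

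### 3.2 The coalesced SPB above the threshold

#### 3.2.1 Characterization of the spectrum

Assume (13) and $s\le s_1$. We construct bands along $\Gamma_s$ and then show that few others exist. In the $z$-plane, $\Gamma_s$ is the chord $y=s$, $|r|\le r_s=\sqrt{a^2-s^2}$.

*Step 1: the function $b$ is rarely small.* The function $\lambda(z)$ in (4) maps the whole upper half plane into itself and fixes $ia$. So $\tilde b(z)=b(\lambda(z))$ satisfies $|\tilde b|\le L^C$ for $y>0$, and $|\tilde b(ia)|\ge\frac12$.

Jensen's inequality bounds the sum of $\log|(z+ia)/(z-ia)|$ over the zeros of $\tilde b$ by $C\log L$. Hence at most $Cs^{-1}\log L$ zeros lie in the region $|z|<a$, $y>s/2$. Poisson's inequality in the half plane $y>s$ gives
$$\int_{-a}^a\log\frac{L^C}{|\tilde b(r+is)|}\,dr=O(\log L). \tag{20}$$

Fix a small $\delta>0$. Divide the part $|r|\le r_s-\delta$ of the chord into cells of length $2\rho$, where $\rho=s/\log^2L$, and discard any remainder. Call a cell *good* if:

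- $\tilde b$ has no zero within distance $4\rho$ of its center;
- $\log|\tilde b|\ge-\log^{3/2}L$ at some point of the cell.

By the count of zeros, the cells failing the first condition have total length $O(1/\log L)$. By (20), those failing the second have total length $O(\log^{-1/2}L)$.

*Step 2: bands in a good cell.* On the disc of radius $4\rho$ about the center, write $\tilde b=-e^h$. Harnack's inequality applied to $C\log L-\operatorname{Re}h$, followed by the gradient estimate for harmonic functions, gives
$$\operatorname{Re}h=O(\log^{3/2}L),\qquad h'=O(\rho^{-1}\log^{3/2}L)$$
on the concentric disc of radius $2\rho$. Since $L\rho\ge\log^2L$, these bounds are $o(L\rho)$ and $o(L)$ respectively.

Formula (11) now reads
$$\Delta=e^{ikL}+e^{-ikL}\big(1-e^{-\omega}\big),\qquad \omega(z)=iL(z-is)-h(z).$$
On the smaller disc $\omega'=iL(1+o(1))$, so $\omega$ is univalent. Moreover, $\omega/(iL)$ differs from $z-is$ by a real constant plus $o(\rho)$. By Rouché's theorem, there are $(1+o(1))\rho L/\pi$ points $z_j$ with $\omega(z_j)\in2\pi i\mathbb Z$ and with real part in the range of the cell. They satisfy $\operatorname{Im}z_j=s+o(\rho)$ and are separated by at least $c/L$.

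Put $k_j=k(z_j)$. Since $|z_j|\le a-c$, (4) gives $\operatorname{Im}k_j\ge cs$. Thus $|e^{-ik_jL}|$ exceeds every power of $L$. On the disc $|z-z_j|\le L^{-4}$ we have $|dk/dz|\le CL^2$, and hence
$$\Delta=iLe^{-ik_jL}(z-z_j)(1+o(1))+o(1).$$
By Rouché's theorem again, $\Delta$ takes each value of modulus less than $3$ exactly once in this disc. The preimage of $[-2,2]$ is therefore an isolated analytic arc on which $\Delta'\ne0$. Its length in the $\lambda$-plane is
$$(4+o(1))\,|\lambda'(z_j)|\,L^{-1}e^{-L\operatorname{Im}k_j}.$$
As $c\le|\lambda'(z_j)|\le CL^2$, formula (4) turns this into (15).

These bands have density $L/2\pi$ in $r$. The inequality $p_s(r)\ge p$ is equivalent to $r^2\le a^2/(1+2p)-s^2$, and for small $\delta$ this range lies inside $|r|<r_s-\delta$. So the constructed bands contribute the right side of (14) to $\mathcal N_p$.

*Step 3: there are few other short bands.* Consider the half plane $H=\{\operatorname{Im}\lambda>s\}$. Since $\lambda-ia=(z-ia)^2/2z$, its Green function with pole $ia$ is
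$$g=\frac12\log\Big(1+\frac{4(a-s)(\operatorname{Im}\lambda-s)}{|\lambda-ia|^2}\Big)=\frac12\log\Big(1+\frac{8(a-s)\big[y(a^2+|z|^2)-2s|z|^2\big]}{|z-ia|^4}\Big).$$
On the chord $0\le g\le C_1s$, where $C_1$ does not depend on $\delta$. Near the chord $|\nabla_zg|\le C$.

The function $F=e^{i\lambda L}\Delta$ is bounded and analytic in $H$. By (11)–(13),
$$\log|F|\le L\phi+C\log L,\qquad \log|F(ia)|\ge L\phi(ia)-C,\qquad \phi=\max(-y,-s).$$
The function $\phi$ is constant near the part of the slit that lies in $H$. It is therefore bounded and subharmonic in $H$, with Riesz measure $dr/2\pi$ on $\Gamma_s$. Comparing the Poisson–Jensen inequality for $F$ with the Riesz representation of $\phi$ at $ia$ gives
$$\sum_{\lambda\in H,\ \Delta(\lambda)=0}g(\lambda)\le\frac L{2\pi}\int_{-r_s}^{r_s}g\,dr+C\log L .$$

Near each cell $g$ varies by $O(\rho)=o(s)$. The zeros found in Step 2 thus account for the right side up to $(C_1\delta+o(1))sL$.

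Any other band counted by $\mathcal N_p$ contains a zero satisfying (18) and (19). At this zero $\eta-s\ge c\eta$, and
$$\frac\eta{|\lambda-ia|^2}=\frac{2y(a^2+|z|^2)}{|z-ia|^4}\ge\frac y{8a^2}.$$
Hence $g\ge c_1s$ there, with $c_1$ independent of $\delta$. The number of such bands is at most $(C_1\delta/c_1+o(1))L$. Letting $\delta\to0$ proves part (b).

#### 3.2.2 Characterization of the crest

To prove part (c), we first show that the damping moves the discriminant at the moment of focusing. Use the scaled variables
$$X=Ax,\qquad \vartheta=A^2t,\qquad \zeta=\lambda/A,\qquad U_L(X,\vartheta)=A^{-1}U(x,t).$$
For real arguments $|U_L|\le1$. By (7), the $L^2$ norms over one period satisfy
$$\|\partial_XU_L\|_2^2\le\|U_L\|_2^2=a^2L/A\longrightarrow2. \tag{21}$$

Set $t=0$. By Lemma 1 and Montel's theorem, any sequence of periods has a subsequence along which $U_L\to\Psi(X)$ and $D\to D_\infty(X,\zeta)$, locally uniformly for $\zeta\neq0$. The function $\Psi$ is real and even. Put $\theta=\int_0^X\Psi$.

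The differential equation for this profile is known [15, 16]; we derive it in the form needed here. The matrix (8) tends to $e^{-iP/\zeta}$. Therefore
$$D_\infty e^{-i\zeta X\sigma_3}=\Phi_\infty e^{-iP/\zeta},$$
where $\Phi_\infty$ solves the Z-S system for $\Psi$, equals $I$ at $X=0$, and is entire in $\zeta$.

Take the logarithmic derivative $(\partial_\zeta\,\cdot)(\cdot)^{-1}$ of both sides and compare the coefficients of $\zeta^{-1}$. With $\Phi_\infty P\Phi_\infty^{-1}=\Pi_0+\zeta\Pi_1+\cdots$, formula (5) gives $X\Psi J=i\Pi_1$. The Z-S system gives
$$\Pi_1'=[\Psi J,\Pi_1]-i[\sigma_3,\Pi_0],\qquad \Pi_0=\tfrac12\big(I+\sigma_1\cos2\theta+\sigma_3\sin2\theta\big).$$
Since $[\sigma_3,\sigma_1]=2J$, we conclude that
$$(X\Psi)'=\cos2\theta,\qquad \theta'=\Psi,\qquad \theta(0)=0. \tag{22}$$

**Lemma 5.** *The profile $\Psi$ belongs to $H^1(\mathbb R)$, and*
$$\int_{\mathbb R}\Psi^2=2,\qquad \mathcal I:=\int_{\mathbb R}\Psi\,\Lambda(\Psi^2)>\frac1{40}.$$

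The proof is in Section 4.2.

Next we compute $M$ at $\lambda=ia$. There $Y_1^0=a(\sigma_3+J)$ is nilpotent and equals $(I-P)Y_1^0P$. By (8),
$$M(0)=e^{-aL}I+\alpha_L(\sigma_3+J),\qquad \alpha_L=\frac{aLe^{-aL}}{B(ia)}.$$
Let $n=aL/\pi$. Stirling's formula, and a monotone Riemann sum for $\int_0^1\log(1+\sqrt{1-v^2})\,dv=\frac\pi2-1$, give
$$-\log B(ia)=2\sum_{j=1}^N\Big[\log\frac nj+\log\Big(1+\sqrt{1-j^2/n^2}\Big)\Big]=aL-\log L+O(1).$$
So $c\le\alpha_L\le C$, and we may assume $\alpha_L\to\alpha>0$. From $M_x=[Y_1,M]$ we obtain, locally uniformly in $X$,
$$M\to\alpha\big(\sigma_3\cos2\theta-\sigma_1\sin2\theta+J\big).$$
The trace of this limit against $Q[w]$ is $-2\alpha(\operatorname{Re}w+i\sin2\theta\operatorname{Im}w)$.

Extend all functions by zero outside the period centered at $0$. By (21) and Lemma 5 no mass is lost, so $U_L\to\Psi$ in $L^2$. By (3), $MU_L$ also converges in $L^2$.

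The functions $U_L\partial_XU_L$ and $\Lambda(U_L^2)$ are bounded in $L^2$, and they converge weakly to $\Psi\Psi'$ and $\Lambda(\Psi^2)$. For the second, move $\Lambda$ onto a compactly supported test function. The periodic operator then gives the periodization of a function that is $O(X^{-2})$, while $U_L^2\to\Psi^2$ in $L^1$.

We can therefore pass to the limit in $\mathcal G$. The terms $\Psi^2\Psi'$ and $\sin2\theta\,\Psi\Lambda(\Psi^2)$ are odd, so only the damping contributes:
$$A^{-3}\mathcal G(ia;U(0))\longrightarrow4\alpha\beta\,\mathcal I .$$
Since the original sequence was arbitrary,
$$|\mathcal M'(0)|\ge cA^3\quad\text{for all large }L. \tag{23}$$

#### 3.2.3 Rogue wave activity and dependence on $T_0$

Put $\mathcal M_L(\vartheta)=A^{-1}\mathcal M(\vartheta/A^2)$. We claim that $\mathcal M_L'$ is analytic and uniformly bounded in a strip whose width does not depend on $L$.

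Let $f$ be $U_L$, $\partial_XU_L$, or the continuation of one of their conjugates. By Lemma 1, $f$ is bounded in a fixed strip $|\operatorname{Im}\vartheta|\le3c_2$. Suppose $0<|\operatorname{Im}\vartheta|\le c_2$. In the half of the strip containing $\vartheta$, the harmonic measure $\varpi$ of the real axis has mass at least $\frac23$. Subharmonicity of $\log|f|$ and Jensen's inequality give
$$|f(X,\vartheta)|^3\le C\int_{\mathbb R}|f(X,\vartheta')|^2\,d\varpi(\vartheta').$$
By (21), $f(\cdot,\vartheta)$ is bounded in $L^3$. Hölder's inequality and the boundedness of $\mathcal H$ on $L^{3/2}$ then bound $\mathcal F(U_L)$ in $L^1$. The matrix $M$ is bounded in the strip by (3) and the equation $M_t=[Y_2,M]$, because $Y_2=O(L^2)$. This proves the claim.

Suppose that (16) fails. Then, along a sequence, there are constants $m_L$ such that $|\mathcal M_L-m_L|<1/A$ on subsets of a fixed bounded interval, with measures bounded below. The $m_L$ are bounded, so a subsequence of $\mathcal M_L-m_L$ converges to an analytic function. The limit vanishes on a set of positive measure, and hence identically. This contradicts (23) and proves (16).

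Finally, suppose that $\sup_X|U_L(X,\vartheta_L)|\to0$ along a sequence with $\vartheta_L$ bounded. A subsequence of $U_L$ converges to a real analytic solution of the NLS equation that vanishes for all $X$ at one time. The equation forces all its time derivatives to vanish there, so it is identically zero. This contradicts $U_L(0,0)=1$.

By Proposition 3, it follows that $\max_x|u|\ge cL$ on $I_\Theta$. Also $H_s=O(1)$, by (7) and Proposition 3. Thus $S(t)\ge cL$, and the proof of Theorem 4 is complete. ∎

*Dependence on $T_0$.* Taking $m=\mathcal M(T_0)$ in (16) shows that the rogue wave is soliton-like for every early initialization allowed by (9). Taking $m=\mathcal M(t)$ and using Fubini's theorem gives a persistence statement. For fixed $T>0$ and all but a vanishing fraction of the starting times $T_0\in I_\Theta$, the law (14) holds on all but a vanishing fraction of $[T_0,T]$, long after the crest has passed.

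## 4 Appendix

### 4.1 The linearized flow: proof of Lemma 2

By density we may take smooth data. The linearized equation then has a smooth solution $w$ in both time directions, by the usual energy estimates. Put $W=Q[w]$ and $Y=Y_2+\epsilon Y_3$, and let $\delta Y$ be the variation of $Y$ in the direction $w$.

For $|k|\ge3a$ we have $|\lambda|\ge2a$ and $|z|\le a/3$. In this region a fundamental solution of the Lax pair of $V$ is
$$\Xi=Ge^{-ik(x+vt)\sigma_3},\qquad G=D\Big(I+\frac{iz}a\sigma_1\Big),\qquad v=2\lambda+\epsilon(2\lambda^2-a^2).$$
The matrix $G$ is periodic in $x$, equals $I+O(1/\lambda)$ at infinity, and obeys the bounds of Lemma 1.

*An integral representation.* The linearized zero curvature equation says that the form $\Xi^{-1}(W\,dx+\delta Y\,dt)\Xi$ is closed. Write a primitive as $\Xi^{-1}Z\Xi$. Then
$$Z_t=[Y,Z]+\delta Y,\qquad Z=G\begin{pmatrix}q_0&q_+\\q_-&-q_0\end{pmatrix}G^{-1}. \tag{24}$$
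If $e^{2ikL}\ne1$, the constants of integration can be chosen to make $q_\pm$ periodic in $x$. This gives
$$q_\pm=(\partial_x\pm2ik)^{-1}m_\pm,\qquad m_+=(G^{-1}WG)_{12},\qquad m_-=(G^{-1}WG)_{21}.$$
Fix $x$ and $t'$, and normalize $q_0(x,t')=0$.

We check that $q_0=O(1/\lambda)$. Its $x$-derivative $(G^{-1}WG)_{11}$ is $O(1/\lambda)$. By closedness, the polynomial part of its $t$-derivative $(G^{-1}\delta YG)_{11}$ is independent of $x$. That polynomial part is a linear differential expression in $w(\cdot,t)$ and its conjugate, and $w(\cdot,t)$ can be any smooth periodic function. A local linear operator with only constant values is zero, by a partition of unity. So the $t$-derivative is also $O(1/\lambda)$.

Consider the contours $|k|=R$ with $R\in(\mathbb Z+\frac12)\pi/L$. On them $|\mu_n\pm2k|\ge\pi/L$. For fixed $L$, the smoothness of $w$ gives $q_\pm=\pm m_\pm/(2ik)+O(R^{-2})$, and therefore $Z_{12}=w/(2i\lambda)+O(R^{-2})$. Hence $w=\lim_{R\to\infty}\pi^{-1}\oint Z_{12}\,d\lambda$.

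Since $Y$ and $\delta Y$ are polynomials, the inhomogeneous term in (24) contributes an entire function of $\lambda$ to $Z(x,t)$. Its contour integral vanishes. With $E_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $E_-=E_+^T$, we obtain
$$w(x,t)=\lim_{R\to\infty}\frac1\pi\sum_\pm\oint_{|k|=R}e^{\mp2ikv(t-t')}\,q_\pm(x,t')\,\big(GE_\pm G^{-1}\big)_{12}(x,t)\,d\lambda .$$

*Estimates.* Shrink the contour to an admissible radius $R$ between $3a(L/T)^{1/3}$ and $4a(L/T)^{1/3}$. On and outside it, Lemma 1 bounds $G^{\pm1}$ in the strip $|\operatorname{Im}x|\le2\nu_0$ by $K_1=Ce^{C(L^2T)^{1/3}}$.

On the contour, $\epsilon R\le1$, so the exponential factor is at most $e^{CR^2T}\le e^{C(L^2T)^{1/3}}$. The operators $(\partial_x\pm2ik)^{-1}$ have norm at most $L/\pi$. Thus the contour integral has $\nu$-norm at most $K\|w(t')\|_\nu$.

The poles crossed are simple and lie at the real points $k=\mp\mu_n/2$. There the exponential has modulus one and $|d\lambda/dk|\le2$. The corresponding residue has $\nu$-norm at most $L^CK_1^2e^{\nu|\mu_n|}|\hat m_{\pm,n}|$, and uniformly in $\lambda$,
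$$|\hat m_{\pm,n}|\le CK_1^2\sum_le^{-2\nu_0|\mu_{n-l}|}\big(|\hat w_l(t')|+|\hat w_{-l}(t')|\big).$$
Summing over $n$ gives at most $L^CK_1^4\|w(t')\|_\nu$. ∎

### 4.2 The limiting profile: proof of Lemma 5

We use only (22), evenness and $|\Psi|\le1$. Let $X>0$ and $E(X)=1-\int_0^X\Psi^2$.

*The mass.* Differentiation shows that $E=X\Psi^2+1-\sin2\theta$. Consequently
$$X\Psi^2\le E\le1,\qquad 0\le\sin2\theta\le\min(2X,1),$$
and $\Psi\in L^2$. Integration by parts in (22) gives
$$\int_1^R\frac{\cos^22\theta}X\,dX=\big[\Psi\cos2\theta\big]_1^R+\int_1^R\Big(\frac{\Psi\cos2\theta}X+2\Psi^2\sin2\theta\Big)dX=O(1).$$
Since $E\le X\Psi^2+\cos^22\theta$, the integral $\int_1^\infty E\,dX/X$ converges. As $E$ decreases, $E(\infty)=0$, and so $\int_{\mathbb R}\Psi^2=2$.

*The central lobe.* From (22),
$$(X^2\Psi')'=-2X\Psi\sin2\theta. \tag{25}$$
Hence $|\Psi'|\le\min(4X/3,1)$. This gives $\Psi\ge1-\frac23X^2$ and $E(1)\le\frac{16}{45}$. Equation (25) also shows that $\Psi$ decreases up to its first positive zero $X_1$. If there is no such zero, the terms involving $(X_1,\infty)$ below are absent.

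Multiplying $(X\Psi)''=-2\Psi\sin2\theta$ by $X(X_1-X)$ and integrating gives
$$\int_0^{X_1}X\Psi\,\big[1-(X_1-X)\sin2\theta\big]\,dX=0.$$
Because $(\frac32-X)\min(2X,1)\le1$, this forces $X_1\ge\frac32$. For $X\ge X_1$ we then have $\Psi^2\le\frac{16}{45}\cdot\frac23<\frac14$.

*The tail.* Multiply (25) by $\Psi/X^2$ and integrate over $(X_1,\infty)$. With $\ell(X)=2/X+1/X^2$, we get
$$\int_{X_1}^\infty\Psi'^2\le\int_{X_1}^\infty\Psi^2\ell=E(X_1)\ell(X_1)+\int_{X_1}^\infty E\ell'.$$
Since $(XE)'=E-X\Psi^2\ge0$, we have $E\ge E(X_1)X_1/X$ on this interval. As $\ell'<0$, it follows that
$$\int_{X_1}^\infty\Psi'^2\le E(X_1)\Big(\frac1{X_1}+\frac1{3X_1^2}\Big)\le\frac{16}{45}\cdot\frac{22}{27}<0.29 .$$
In particular $\Psi\in H^1$.

*Positivity.* Let $[f]=\int f\Lambda f$ and $f_\pm=\Psi\pm\Psi^2$. Then $4\mathcal I=[f_+]-[f_-]$.

To bound $[f_-]$, split the integrals at $1$ and at $X_1$ respectively:
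$$\|f_-\|_2^2\le2\Big(\frac1{16}+\frac94\cdot\frac{16}{45}\Big)=1.725,$$
$$\|f_-'\|_2^2\le2\Big(\int_0^1(1-2v)^2dv+4\cdot0.29\Big)<3.$$
The second estimate uses $\Psi'^2\le-\Psi'$ on $(0,X_1)$. Therefore $[f_-]\le\|f_-\|_2\|f_-'\|_2<2.3$.

To bound $[f_+]$ from below, test against $\chi=1/(1+X^2)$. We have $\Lambda\chi=(1-X^2)/(1+X^2)^2$ and $[\chi]=\pi/4$. On $[0,1]$ we have $f_+\ge2(1-X^2)$, which gives
$$\int_0^1f_+\Lambda\chi\ge4-\pi.$$
On $[1,\infty)$ we have $|\Lambda\chi|\le\frac18$ and $\int_1^\infty(\Lambda\chi)^2=\frac\pi{16}-\frac16<0.03$. Hence
$$\int_1^\infty|f_+\Lambda\chi|\le\Big(0.03\cdot\frac{16}{45}\Big)^{1/2}+\frac2{45}<0.15.$$
Thus $\int_{\mathbb R}f_+\Lambda\chi>1.4$, and the Cauchy–Schwarz inequality gives $[f_+]>1.96\cdot4/\pi>2.4$. We conclude that $4\mathcal I>0.1$. ∎
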